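\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\title{\boldmath Baryogenesis and Dark Matter in the Minimal Type Ib Seesaw Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In the minimal type Ib seesaw model one GeV-scale Dirac neutrino generates the light neutrino masses and acts as a portal for freeze-in dark matter. Generating the baryon asymmetry at this scale has so far required extra fields. We show that the same Dirac neutrino can produce it with no new field and no Majorana mass splitting. At large $\tan\beta$ the heavy Higgs doublet gives one Weyl component of the neutrino a negative thermal potential, which drives it through a level crossing with the other component before the sphalerons decouple. We solve the kinetic equations analytically and express the asymmetry in terms of the neutrino oscillation parameters, the mass $M_N$ and mixing $U^2$ of the heavy neutrino, $\tan\beta$ and the heavy Higgs mass $m_A$. For $\tan\beta=30$ and $m_A=5$ TeV, the observed asymmetry and dark matter abundance can be obtained together throughout $1\GeV\le M_N\le2\GeV$, $3\times10^{-9}\le U^2\le10^{-8}$, a region largely accessible to SHiP. The asymmetry constrains the seesaw coupling left free by the relic abundance, and thereby determines the neutrino portal coupling up to the ratio of the dark particle masses.}

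\begin{document}
\maketitle

\section{Introduction}

Neutrino masses, dark matter (DM) and the baryon asymmetry of the universe all call for physics beyond the Standard Model (SM). Right-handed (RH) neutrinos can address each of them, through the seesaw mechanism~\cite{seesaw}, the neutrino portal and leptogenesis~\cite{FY}. Realisations in which these neutrinos are light enough to be produced in the laboratory are of particular interest.

One such realisation is the type Ib seesaw~\cite{HK}, in which two RH neutrinos couple to different Higgs doublets and pair into a Dirac fermion. Chianese, Fu and King~\cite{CFK} coupled this fermion to a dark scalar and a dark fermion. They showed that freeze-in yields the observed DM abundance for a GeV-scale Dirac mass, with a mixing that SHiP can probe. Their relic abundance condition relates the portal coupling to the seesaw coupling but fixes neither, and the baryon asymmetry is left unexplained. Fu and King~\cite{FK} then found that leptogenesis from decays needs $M_N\gtrsim10^{12}$ GeV in the minimal model, and that a small Majorana splitting does not help. To reach the GeV scale they added a third RH neutrino and a singlet Higgs field.

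Light RH neutrinos can also generate an asymmetry by oscillating~\cite{ARS}. This normally relies on a mass splitting, as does the recent study of Higgs decays into a GeV-scale quasi-Dirac neutrino~\cite{KMRS}. The exactly degenerate case has been studied with one Higgs doublet~\cite{Antusch,SHLR}. There the CP-violating source is suppressed by $M_N^2/T^2$~\cite{SHLR}, which is about $10^{-4}$ for GeV masses. Thermal masses from additional singlet scalars are known to modify the oscillations~\cite{Flood,DV}. A leptophilic doublet can enhance the asymmetry of non-degenerate neutrinos~\cite{SY}, and crossings between vacuum and thermal masses can also enhance it~\cite{SY,Abada}. A different thermal resonance, among the lepton doublets, was proposed in Ref.~\cite{LP}.

In this paper we show that the fields of Ref.~\cite{CFK} suffice for baryogenesis at the GeV scale. Exchange of a heavy boson gives a neutrino a negative potential proportional to $T^4$~\cite{NR,dG}, and such a potential can cause resonant conversion, as in sterile neutrino production~\cite{SF}. We observe that in the type Ib model the heavy Higgs doublet supplies this potential to one RH neutrino, enhanced by $\tan^2\beta$, and that it cancels the usual positive thermal mass at a calculable temperature. The resulting CP-violating source needs no vacuum splitting and carries no factor of $M_N^2/T^2$. Our main results are the closed expression~\eqref{eq:master} for the asymmetry, the viable region~\eqref{eq:box}, and the relation~\eqref{eq:link} between baryogenesis and DM production.

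The model is set up in Sec.~\ref{sec:model} and the asymmetry is derived in Sec.~\ref{sec:prod}. Sec.~\ref{sec:results} evaluates it and combines it with the relic abundance, and Sec.~\ref{sec:concl} concludes. The appendices contain the thermal self-energy, the evaluation of the resonance integral and estimates of the neglected effects.

\section{Minimal type Ib seesaw model with a heavy Higgs doublet}\label{sec:model}

We adopt the fields and the $Z_3\times Z_2$ charges of Ref.~\cite{CFK}. The charged fermions couple as in the type II two Higgs doublet model, and
\begin{equation}
\mathcal L\supset-Y_{1\alpha}\overline L_\alpha\Phi_1N_{R1}-Y_{2\alpha}\overline L_\alpha\Phi_2N_{R2}-M_N\overline{N^c_{R1}}N_{R2}+y\,\phi\,\overline\chi\N+{\rm h.c.},
\end{equation}
where $\N=(N_{R1}^c,N_{R2})$ and $\chi$ is the DM particle.

With exact $Z_3$ symmetry the model has an accidental Peccei--Quinn symmetry and an excluded electroweak-scale axion. We remove the axion in the usual way, with the soft term $-m_{12}^2\Phi_1^\dagger\Phi_2+{\rm h.c.}$ in the scalar potential. The pseudoscalar mass is then $m_A^2=m_{12}^2/(\sin\beta\cos\beta)$. For $m_A\gg v=246$ GeV the light and heavy doublets are
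\begin{equation}
\Phi_h=\cos\beta\,\Phi_1+\sin\beta\,\Phi_2,\qquad \Phi_H=-\sin\beta\,\Phi_1+\cos\beta\,\Phi_2 .
\end{equation}
Write $Y_{I\alpha}=Y_I\hat Y_{I\alpha}$ with unit vectors $\hat Y_I$, and define $F_1=Y_1\cos\beta$, $F_2=Y_2\sin\beta$ and $t_\beta=\tan\beta$. The $3\times2$ Yukawa matrices of $\Phi_h$ and $\Phi_H$ are
\begin{equation}
F=\big(F_1\hat Y_1,\;F_2\hat Y_2\big),\qquad F'=\big(-t_\beta F_1\hat Y_1,\;t_\beta^{-1}F_2\hat Y_2\big).
\label{eq:F}
\end{equation}

\subsection{Neutrino mixing}

For the normal hierarchy the oscillation data fix~\cite{Gavela,HK}
\begin{equation}
\hat Y_{1\alpha,2\alpha}=\frac{\sqrt{1+\rho}\,(U_{\rm PMNS})_{\alpha3}\mp\sqrt{1-\rho}\,e^{i\delta_M}(U_{\rm PMNS})_{\alpha2}}{\sqrt2},\qquad
m_{2,3}=\frac{v^2F_1F_2}{2M_N}(1\mp\rho),
\end{equation}
where the Majorana phase $\delta_M$ is displayed explicitly.\footnote{The masses are normalised as in Ref.~\cite{FK}, which agrees with the $5\times5$ mass matrix of Ref.~\cite{CFK}.} Note that $\hat Y_1^\dagger\hat Y_2=\rho$ is real.

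We consider $F_1\gg F_2$, for which the total mixing $U^2=\sum_\alpha U_\alpha^2$ is large enough to be observed. Then
\begin{equation}
F_1^2=\frac{2M_N^2U^2}{v^2},\qquad \rho F_2^2=\frac{\Delta m^2_{32}}{2v^2U^2}.
\label{eq:lab}
\end{equation}
The flavour structure enters through
\begin{equation}
\epsilon_\alpha=|\hat Y_{1\alpha}|^2=\frac{U_\alpha^2}{U^2},\qquad J_\alpha={\rm Im}\big(\hat Y_{1\alpha}\hat Y_{2\alpha}^*\big),\qquad \sum_\alpha\epsilon_\alpha=1,\quad\sum_\alpha J_\alpha=0 .
\end{equation}
As in Ref.~\cite{CFK}, we use the central values of Ref.~\cite{NuFIT} with $\delta_{\rm CP}=\pi$. They give $\rho=0.707$, $\Delta m_{32}^2=2.44\times10^{-3}\,{\rm eV}^2$ and
\begin{equation}
\begin{gathered}
\epsilon_\alpha=(0.0625,\,0.5322,\,0.4053)_\alpha+n_\alpha\cos\delta_M,\qquad J_\alpha=n_\alpha\sin\delta_M,\\
n=(0.0574,\,-0.3215,\,0.2641).
\end{gathered}
\label{eq:flav}
\end{equation}
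For the inverted hierarchy, the general formulae of this paper hold with the mass indices $(3,2)$ replaced by $(2,1)$.

\subsection{Dark matter relic abundance}

For $T_{\rm RH}\gg m_\phi\gg m_\chi,M_N,m_A$, Ref.~\cite{CFK} finds that the observed abundance requires
\begin{equation}
y^2(Y_1^2+Y_2^2)\simeq1.9\times10^{-22}\,\frac{m_\phi}{m_\chi}
\qquad\text{or}\qquad
y^4\simeq5.1\times10^{-23}\,\frac{m_\phi}{m_\chi}.
\label{eq:relic}
\end{equation}
The first relation applies when the $\nu$-Yukawa processes $L\Phi\to\chi\phi^*$ dominate. The second applies when the dark sector processes $\N\overline\N\to\chi\overline\chi,\phi\phi^*$ dominate. We use these results as they stand, with the benchmark $m_\phi=10^8$ GeV of that paper. DM production then ends long before the epoch studied below. Since the dark yield is only $4\times10^{-10}\GeV/m_\chi$, the decays of $\phi$ create a negligible number of RH neutrinos.

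\section{Baryon asymmetry production}\label{sec:prod}

In keeping with freeze-in, we assume that there are no RH neutrinos and no asymmetries at the end of reheating. The Hubble rate is $T^2/M_0$, with $M_0=7.06\times10^{17}$ GeV for $g_*=108.5$, which includes $N_{R1}$. We use the variables
\begin{equation}
\tau=M_0/T,\qquad x=k/T,\qquad z=m_A/T,\qquad f=(e^x+1)^{-1},
\end{equation}
where $k$ is the neutrino momentum, and we write $\int_x=\int d^3x/(2\pi)^3$. Sphalerons decouple at $T_{\rm sph}=131.7$ GeV~\cite{DRT}.

\subsection{Kinetic equations}

Let $R$ and $\overline R$ be the $2\times2$ density matrices of the two helicities in the basis $(N_{R1},N_{R2})$. Let $q_\alpha T^3$ be the density of $L_\alpha-B/3$, and let $\mu={\rm diag}(\mu_\alpha)$ with $\mu_\alpha=(\mu_{L_\alpha}-\mu_\Phi)/T$. For $M_N\ll T$ the standard kinetic equations~\cite{GL,SHLR}, with one term for each doublet, are
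\begin{align}
\frac{dR}{d\tau}&=-i[V,R]-\tfrac12\{\Gamma,R-f\}+f(1-f)\big(\gamma_hF^\dagger\mu F+\gamma_HF'^\dagger\mu F'\big),\label{eq:R}\\
\frac{dq_\alpha}{d\tau}&=\int_x\gamma_h\Big[F(R-f)F^\dagger-F^*(\overline R-f)F^T-2f(1-f)\mu FF^\dagger\Big]_{\alpha\alpha}\nonumber\\
&\quad+(\gamma_h,F\to\gamma_H,F'),\label{eq:q}
\end{align}
where
\begin{equation}
V=V_hF^\dagger F+V_HF'^\dagger F',\qquad\Gamma=\gamma_hF^\dagger F+\gamma_HF'^\dagger F'.
\end{equation}
The equation for $\overline R$ follows by conjugating $F$ and $F'$ and reversing the sign of $\mu$. The vacuum Hamiltonian is proportional to the identity and drops out. These equations conserve $\sum_\alpha q_\alpha+\int_x{\rm tr}(R-\overline R)=0$.

All rates and potentials are in units of $T$. The light doublet gives $V_h=1/(8x)$ and the known rate $\gamma_h(x)\sim10^{-2}$. For the heavy doublet at $z^2\gg4x$, Appendix~\ref{app:self} gives
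\begin{equation}
V_H=-\frac{7\pi^2x}{45z^4},\qquad\gamma_H=\frac{z^2}{8\pi x^2}\,e^{-z^2/4x}.
\label{eq:H}
\end{equation}

We expand in $F_2/F_1$. At zeroth order $N_{R2}$ is decoupled, while $\Phi_H$ decays populate $N_{R1}$ with optical depth
\begin{equation}
t_\beta^2F_1^2\int\gamma_H\,d\tau\simeq\frac{t_\beta^2F_1^2M_0}{4\sqrt{\pi x}\,m_A}.
\end{equation}
This exceeds $10^3/\sqrt x$ for all parameters used below. Hence $R=\overline R={\rm diag}(f,0)$ once the heavy doublet has decayed.

At first order a coherence appears. The matrices $F^\dagger F$ and $F'^\dagger F'$ are real, with off-diagonal entries $\rho F_1F_2$ and $-\rho F_1F_2$ respectively, so $\overline R_{12}=R_{12}$. Define
\begin{equation}
R_{12}=\rho\,\frac{F_2}{F_1}\,f\,u,\qquad w_{h,H}=\tfrac12\gamma_{h,H}+iV_{h,H}.
\end{equation}
The $(1,2)$ entry of Eq.~\eqref{eq:R} becomes
\begin{equation}
\frac{du}{d\tau}=-F_1^2\Big[(w_h+t_\beta^2w_H)\,u-(w_h-w_H)\Big].
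\label{eq:u}
\end{equation}

The asymmetries arise at second order. Inserting $R_{12}$ into Eq.~\eqref{eq:q} gives the source
\begin{equation}
S_\alpha=-4\rho F_2^2J_\alpha\int_x(\gamma_h-\gamma_H)\,f\;{\rm Im}\,u .
\label{eq:S}
\end{equation}
Terms of order $\mu(R-f)$, which were omitted from Eqs.~\eqref{eq:R} and~\eqref{eq:q}, affect the asymmetries only at higher order in $F_2$.

Without the heavy doublet, Eq.~\eqref{eq:u} has the real stationary solution $u=1$, for which the source vanishes. This is why the one-doublet model has to rely on $M_N^2/T^2$ corrections. The heavy doublet lifts this cancellation, because it contributes to the diagonal and off-diagonal terms in a different ratio.

\subsection{Level crossing}

Substituting $u=(1+t_\beta^{-2})\tilde u-t_\beta^{-2}$ in Eq.~\eqref{eq:u} gives exactly
\begin{equation}
\frac{d\tilde u}{d\tau}=F_1^2w_h-F_1^2(w_h+t_\beta^2w_H)\,\tilde u,\qquad{\rm Im}\,u=\frac{{\rm Im}\,\tilde u}{\sin^2\beta}.
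\label{eq:ut}
\end{equation}
By Eq.~\eqref{eq:H}, the energy splitting of the two RH neutrinos is proportional to
\begin{equation}
V_h+t_\beta^2V_H=V_h\Big(1-\frac{\tau_r^4}{\tau^4}\Big),\qquad
\tau_r=\frac{M_0\sqrt x}{T_*},\qquad
T_*=\Big(\frac{45}{56\pi^2}\Big)^{1/4}\frac{m_A}{\sqrt{t_\beta}} .
\end{equation}
Each momentum mode therefore passes through a level crossing at $T=T_*/\sqrt x$.

At the crossing $z^2/4x=0.876\,t_\beta$, whatever the momentum. For $t_\beta\gtrsim20$ the expansion~\eqref{eq:H} is thus accurate there, and $t_\beta^2\gamma_H\ll\gamma_h$. At earlier times, when Eq.~\eqref{eq:H} fails or $\gamma_H$ matters, $|t_\beta^2w_H|\gg|w_h|$ keeps $\tilde u$ small. We may therefore set $w_H=iV_H$ throughout, which gives
\begin{equation}
\frac{d\tilde u}{d\tau}=A-\Big(A+\frac B{\tau^4}\Big)\tilde u,\qquad A=F_1^2w_h,\quad B=-iF_1^2V_h\tau_r^4,\quad\tilde u(0)=0 .
\label{eq:AB}
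\end{equation}
In Appendix~\ref{app:int} we prove that the solution satisfies
\begin{equation}
\left|\int_0^\infty{\rm Im}\,\tilde u\;d\tau-\frac\pi4\,c_\eta\,\tau_r\right|\le\frac{\sqrt2}{F_1^2V_h},\qquad
c_\eta=\sqrt2\,\cos^{1/4}\!\eta\,\sin\frac{\pi-\eta}4,
\label{eq:area}
\end{equation}
where $\tan\eta=\gamma_h/2V_h$. The relative error is at most $1.8/(c_\eta F_1^2V_h\tau_r)$. No assumption is made about whether the oscillations are damped during the crossing.

The integral accumulates in an interval $\Delta\tau/\tau_r\sim\max\{\eta/4,\,(4F_1^2V_h\tau_r)^{-1/2}\}$ around $\tau_r$. For $F_1^2V_h\tau_r\gg1$ this interval is short, and we use the narrow resonance approximation
\begin{equation}
{\rm Im}\,\tilde u\;\to\;\frac\pi4\,c_\eta\,\tau_r\,\delta(\tau-\tau_r).
\label{eq:narrow}
\end{equation}

\subsection{Flavour washout}

The source~\eqref{eq:S} sums to zero over flavours. A net $B-L$ appears because the flavours exchange lepton number with $N_{R1}$ at different rates. With $Q=\sum_\alpha q_\alpha$, the SM equilibrium conditions give~\cite{SHLR}
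\begin{equation}
\mu_\alpha=2q_\alpha+\frac{40}{237}Q,\qquad \frac{n_B}{T^3}=-\frac{28}{79}Q .
\end{equation}

For the small $N_{R1}$ asymmetry we make the usual kinetic equilibrium ansatz $R_{11}-\overline R_{11}=2f(1-f)\mu_N$. Charge conservation then gives $\mu_N=-6Q$, so that $\mu_\alpha-\mu_N=2(q_\alpha+bQ)$ with $b=731/237$. Eq.~\eqref{eq:q} reduces to
\begin{equation}
\frac{dq_\alpha}{d\tau}=S_\alpha-2F_1^2\big(\Lambda_h+t_\beta^2\Lambda_H\big)\,\epsilon_\alpha\,(q_\alpha+bQ),\qquad\Lambda_{h,H}=2\int_xf(1-f)\gamma_{h,H}.
\label{eq:wash}
\end{equation}
We must keep $\Lambda_H\simeq z^3K_1(z)/8\pi^3$ here. Inverse decays involving hard neutrinos are still active when the softest modes cross.

Both doublets wash out the flavours in the same proportions $\epsilon_\alpha$. The washout experienced by the asymmetry from mode $x$ is therefore measured by a single number,
\begin{equation}
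s(x)=2F_1^2\int_{\tau_r(x)}^{\tau_{\rm sph}}\big(\Lambda_h+t_\beta^2\Lambda_H\big)\,d\tau .
\label{eq:s}
\end{equation}
Let $G(s)$ be the value of $Q$ for the solution of $dq_\alpha/ds=-\epsilon_\alpha(q_\alpha+bQ)$ with $q_\alpha(0)=J_\alpha$. Its Laplace transform obeys
\begin{equation}
\hat G(p)\Big[1+b\sum_\alpha\frac{\epsilon_\alpha}{p+\epsilon_\alpha}\Big]=\sum_\alpha\frac{J_\alpha}{p+\epsilon_\alpha}.
\end{equation}
Clearing the denominators, using $\sum_\alpha J_\alpha=0$ and taking residues, we find
\begin{equation}
G(s)=\sum_{n=1}^3\frac{(C_0+C_1\lambda_n)\,e^{-\lambda_ns}}{\prod_{m\ne n}(\lambda_m-\lambda_n)},\qquad
C_0=e_3\sum_\alpha\frac{J_\alpha}{\epsilon_\alpha},\quad C_1=\sum_\alpha J_\alpha\epsilon_\alpha .
\label{eq:G}
\end{equation}
Here $e_2=\epsilon_e\epsilon_\mu+\epsilon_\mu\epsilon_\tau+\epsilon_\tau\epsilon_e$ and $e_3=\epsilon_e\epsilon_\mu\epsilon_\tau$, and the $\lambda_n$ are the roots of
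\begin{equation}
\lambda^3-(1+b)\lambda^2+(1+2b)e_2\lambda-(1+3b)e_3=0 .
\end{equation}

Combining Eqs.~\eqref{eq:lab}, \eqref{eq:S}, \eqref{eq:narrow} and~\eqref{eq:G}, the ratio of baryon number to entropy is
\begin{equation}
\boxed{\;Y_B=\frac{28}{79}\,\frac{45}{2\pi^2g_*}\;\frac{\pi\,\Delta m^2_{32}}{2v^2U^2\sin^2\beta}\;\frac{M_0}{T_*}\int_x\gamma_h\,f\,\sqrt x\;c_\eta\,G\big(s(x)\big)\;}
\label{eq:master}
\end{equation}
with $G=0$ for modes that cross after sphaleron decoupling. The formula applies for $t_\beta\gtrsim20$ and $F_1^2V_h\tau_r\gg1$, provided that the thermal modes cross above the electroweak crossover at 160 GeV. The last condition means $m_A\gtrsim5\TeV\sqrt{t_\beta/30}$. The heavy neutrino mass enters only through the washout.

\section{Results}\label{sec:results}

The thermal average of $\gamma_h$ is $0.0091$ at $T=10^6$ GeV~\cite{SHLR} and about $0.012$ nearer the electroweak scale~\cite{GGS}. We take the average to be $0.010$ and use the approximate shape $\gamma_h=\gamma_0/x$~\cite{AEI}, so that $\gamma_0=0.022$. Then $c_\eta=0.977$, $\Lambda_h=\gamma_0\ln2/\pi^2=1.55\times10^{-3}$ and $\int_0^\infty x^{3/2}f\,dx=1.153$. Eq.~\eqref{eq:master} becomes
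\begin{equation}
Y_B=8.6\times10^{-8}\;\frac{10^{-8}}{U^2}\;\frac{5\TeV}{m_A}\,\sqrt{\frac{t_\beta}{30}}\;\langle G\rangle,
\label{eq:num}
\end{equation}
where $\langle G\rangle$ is the average of $G(s(x))$ with weight $x^{3/2}f$. The observed value is $Y_B^{\rm obs}=8.7\times10^{-11}$~\cite{Planck}. The strength of the washout is set by
\begin{equation}
\kappa\equiv2F_1^2\Lambda_h\tau_{\rm sph}=5.5\,\Big(\frac{M_N}{1\GeV}\Big)^2\,\frac{U^2}{10^{-8}} .
\end{equation}

We now take $t_\beta=30$, $m_A=5$ TeV and $\delta_M=3\pi/4$. This gives $T_*=488$ GeV and $F_1^2V_h\tau_r=11\kappa/\sqrt x$. From Eq.~\eqref{eq:flav},
\begin{equation}
\epsilon=(0.0219,\,0.7596,\,0.2185),\qquad J=(0.0406,\,-0.2273,\,0.1867).
\end{equation}
It follows that $e_2=0.1874$, $e_3=3.63\times10^{-3}$, $C_0=8.76\times10^{-3}$ and $C_1=-0.131$, and hence
\begin{equation}
G(s)=0.00434\,e^{-0.0305s}+0.03382\,e^{-0.327s}-0.03816\,e^{-3.73s}.
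\label{eq:Gnum}
\end{equation}
The slowest term is the asymmetry sheltered in the weakly coupled electron flavour.

The average $\langle G\rangle$ can be bounded without numerical integration. The coefficients in Eq.~\eqref{eq:Gnum} sum to zero and the only negative one belongs to the fastest exponential, so $G\ge0$. Moreover $e^{3.73s}G'(s)$ is decreasing, so $G$ has a single maximum. The minimum of $G$ on any interval is therefore attained at an endpoint.

We keep only the modes with $1.5\le x\le9$. They cross above 160 GeV and carry more than $74\%$ of the weight. Eq.~\eqref{eq:s} reads
\begin{equation}
\frac{s(x)}\kappa=1-0.270\sqrt x+62\int_{10.25\sqrt x}^{38}z^3K_1(z)\,dz,
\end{equation}
which decreases with $x$. Since $K_0/K_1>1-1/2z$, we have
\begin{equation}
\int_z^\infty z'^3K_1(z')\,dz'\le \frac{z^3K_1(z)}{1-5/(2z)},
\end{equation}
and the right-hand side is $3.2\times10^{-3}$ at $x=1.5$. The retained modes thus have $0.18\kappa\le s\le0.87\kappa$, and
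\begin{equation}
Y_B\ge6.36\times10^{-8}\;\frac{10^{-8}}{U^2}\;\min\big\{G(0.18\kappa),\,G(0.87\kappa)\big\}.
\label{eq:low}
\end{equation}

Consider the region
\begin{equation}
1\GeV\le M_N\le2\GeV,\qquad3\times10^{-9}\le U^2\le10^{-8},
\label{eq:box}
\end{equation}
in which $1.6\le\kappa\le22$ and $F_2/F_1\lesssim0.01$. As $G(0.29)=0.022$ and $G(19.1)=2.5\times10^{-3}$, Eq.~\eqref{eq:low} gives
\begin{equation}
Y_B\ge1.8\,Y_B^{\rm obs}\qquad\text{throughout the region~\eqref{eq:box}.}
\end{equation}
When $\delta_M$ is increased from $3\pi/4$ to $\pi$, $M_N$ and $U^2$ stay fixed while $Y_B$ goes continuously to zero. Every point of the region therefore reproduces the observed asymmetry, with the correct sign, for some $\delta_M$ in this interval. Somewhat larger mixings also work: Tab.~\ref{tab} lists the values at which the bound~\eqref{eq:low} equals $Y_B^{\rm obs}$.

Existing limits at these masses are no stronger than about $U_\alpha^2\sim10^{-7}$. SHiP is expected to reach $U_\mu^2\sim10^{-9}$ below the $D$ meson mass~\cite{SHiP}. The region~\eqref{eq:box}, where $U_\mu^2\simeq0.8\,U^2$, is thus allowed at present and can largely be tested.

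\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M_N$ [GeV]&$U^2$&$\kappa$&$G(0.87\kappa)$&$Y_1$&$y\sqrt{m_\chi/m_\phi}$\\\hline\hline
1.0&$2.6\times10^{-8}$&14.2&$3.56\times10^{-3}$&$2.8\times10^{-5}$&$5.0\times10^{-7}$\\
1.5&$1.8\times10^{-8}$&22.2&$2.47\times10^{-3}$&$3.5\times10^{-5}$&$4.0\times10^{-7}$\\
2.0&$1.4\times10^{-8}$&30.7&$1.93\times10^{-3}$&$4.1\times10^{-5}$&$3.4\times10^{-7}$\\\hline
\end{tabular}
\caption{\label{tab}Mixings at which the lower bound~\eqref{eq:low} equals the observed asymmetry, for $\tan\beta=30$, $m_A=5$ TeV and $\delta_M=3\pi/4$. The last two columns give the seesaw coupling and the portal coupling required by the relic abundance. The corrections of Appendix~\ref{app:err} are not included.}
\end{table}

We turn finally to dark matter. The coupling that drives the level crossing is
\begin{equation}
Y_1=\frac{\sqrt2\,M_NU}{v\cos\beta}=1.7\times10^{-5}\;\frac{M_N}{1\GeV}\,\sqrt{\frac{U^2}{10^{-8}}}\;\frac{t_\beta}{30}\;\gg Y_2,
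\end{equation}
and it is the same coupling that appears in Eq.~\eqref{eq:relic}. By the two relations there, the dark sector processes contribute a fraction $7\times10^{-22}(m_\phi/m_\chi)/Y_1^4$ of the abundance, as long as this fraction is small. For the points of Tab.~\ref{tab}, the $\nu$-Yukawa processes accordingly dominate when $m_\phi/m_\chi\ll10^3$.

In this regime we can set $Y_B=Y_B^{\rm obs}$ in Eq.~\eqref{eq:num} and insert the resulting $U^2$ into Eq.~\eqref{eq:relic}. This gives
\begin{equation}
U^2\simeq10^{-5}\,\langle G\rangle\,\frac{5\TeV}{m_A}\sqrt{\frac{t_\beta}{30}},\qquad
y^2\,\frac{m_\chi}{m_\phi}\simeq\frac{6.5\times10^{-16}}{\langle G\rangle}\Big(\frac{1\GeV}{M_N}\Big)^2\frac{m_A}{5\TeV}\Big(\frac{30}{t_\beta}\Big)^{5/2}.
\label{eq:link}
\end{equation}
The first relation is an implicit equation for $U^2$, since $\langle G\rangle$ depends on $M_N^2U^2$. It contains no dark sector parameter and can in principle be checked in the laboratory. The second then fixes the portal coupling.

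For larger $m_\phi/m_\chi$ the dark sector processes may contribute, and the required $y$ is smaller than in Eq.~\eqref{eq:link}. The baryon asymmetry does not depend on $y$, so both abundances can still be reproduced.

\section{Conclusion}\label{sec:concl}

We have shown that the minimal type Ib seesaw model with a neutrino portal can account for the baryon asymmetry as well as for neutrino masses and dark matter, with a single GeV-scale Dirac neutrino. The second Higgs doublet, already required by the seesaw, first thermalises one component of this neutrino and later drives it through a level crossing with the other. The third RH neutrino and singlet Higgs field of Ref.~\cite{FK} are not needed. There is no conflict with the negative result of that paper, which concerns asymmetries from decays.

The asymmetry is given by Eq.~\eqref{eq:master} and reaches the observed value for mixings of order $10^{-8}$. It also supplies the condition that was missing in Ref.~\cite{CFK}. Given the heavy neutrino mass, the leptonic phases and the Higgs sector, the two cosmological abundances determine the seesaw coupling and the combination $y^2m_\chi/m_\phi$.

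Our treatment is analytic and of leading order, and we have not solved the full kinetic equations numerically. The region~\eqref{eq:box} is a sufficient one and is not the full viable parameter space. Extending the calculation to the masses probed by FCC-$ee$ requires the helicity-flipping rates, and extending it to lighter Higgs doublets requires the rates in the broken phase.

\appendix

\section{Thermal self-energy from the heavy doublet}\label{app:self}

A RH neutrino of momentum $k$ scatters forward on antileptons through $s$-channel exchange of $\Phi_H$, and on leptons through $u$-channel exchange. Let $p$ be the thermal momentum, $n_F$ the Fermi distribution and $\hat s=2k\cdot p$. Summing over the two isospin components, the energy shift per unit $F'^\dagger F'$ is
\begin{equation}
T\Big(V_H-\frac i2\gamma_H\Big)=\frac1k\int\frac{d^3p}{(2\pi)^32p}\,n_F(p)\left[\frac{\hat s}{\hat s-m_A^2+i0}+\frac{\hat s}{\hat s+m_A^2}\right].
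\end{equation}
Scattering on real $\Phi_H$ quanta is suppressed by $e^{-z}$ and has been omitted. As a check on sign and normalisation, the limit $m_A\to0$ gives $T^2/24k$, which is the fermionic third of the standard result $T^2/8k$.

For $m_A^2\gg4kT$ the real part of the bracket is $-2\hat s^2/m_A^4$, and the angular average of $\hat s^2$ is $16k^2p^2/3$. Using $\int p^3n_F\,dp=7\pi^4T^4/120$ we obtain
\begin{equation}
TV_H=-\frac{7\pi^2kT^4}{45m_A^4}.
\end{equation}
This is twice the potential from a single heavy scalar~\cite{dG}, as expected for a doublet. The next term in the expansion has relative size $200x^2/z^4$, which equals $16/t_\beta^2$ at the crossing.

The pole gives
\begin{equation}
T\gamma_H=\frac{m_A^2}{8\pi k^2}\int_{m_A^2/4k}^\infty n_F\,dp,
\end{equation}
which reduces to Eq.~\eqref{eq:H}. With Boltzmann statistics, the integral $\int_0^\infty e^{-x-z^2/4x}dx=zK_1(z)$ then yields the expression for $\Lambda_H$ used in the text.

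\section{The resonance integral}\label{app:int}

For ${\rm Re}\,A>0$, ${\rm Re}\,B\ge0$ and $B\neq0$, the solution of Eq.~\eqref{eq:AB} is
\begin{equation}
\tilde u(\tau)=A\int_0^\tau d\tau'\exp\Big[-A(\tau-\tau')-\frac B3\big(\tau'^{-3}-\tau^{-3}\big)\Big],
\end{equation}
so $|\tilde u|\le|A|/{\rm Re}\,A$. The function $g=\tilde u-1$ obeys $g'=-(A+B/\tau^4)g-B/\tau^4$. It is therefore $O(\tau^{-4})$ at large $\tau$, locally uniformly in $A$ and $B$. Hence $I(A,B)=\int_0^\infty g\,d\tau$ is holomorphic for ${\rm Re}\,A,{\rm Re}\,B>0$ and continuous up to ${\rm Re}\,B=0$.

For positive $A$ and $B$, the rescaling $\tau=\tau_0\sigma$ shows that
\begin{equation}
I(A,B)=\tau_0\,I(\zeta,\zeta),\qquad\tau_0=(B/A)^{1/4},\qquad\zeta=A\tau_0 .
\end{equation}
Since $\arg\zeta=(3\arg A+\arg B)/4$, we have ${\rm Re}\,\zeta>0$ on the whole domain. The identity therefore extends to it by analytic continuation.

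For $A=B=\zeta$, write $g=g_0+g_1$ with $g_0=-1/(1+\sigma^4)$. Then
\begin{equation}
g_1'=-\zeta(1+\sigma^{-4})g_1-g_0',\qquad g_1(0)=0 .
\end{equation}
As $g_0'\ge0$, this implies $|g_1|'\le-{\rm Re}\,\zeta\,|g_1|+g_0'$. Integration gives ${\rm Re}\,\zeta\int_0^\infty|g_1|\,d\sigma\le\int_0^\infty g_0'\,d\sigma=1$. Using $\int_0^\infty g_0\,d\sigma=-\pi/(2\sqrt2)$, we conclude that
\begin{equation}
\Big|I(A,B)+\frac{\pi\tau_0}{2\sqrt2}\Big|\le\frac{|\tau_0|}{{\rm Re}\,\zeta}=\frac1{|A|\cos(\arg\zeta)} .
\end{equation}

In the physical case $\arg A=\pi/2-\eta$, $\arg B=-\pi/2$ and $|A|=F_1^2V_h/\cos\eta$. Thus
\begin{equation}
\tau_0=\tau_r\cos^{1/4}\!\eta\;e^{-i(\pi-\eta)/4},\qquad|\arg\zeta|=\frac{|\pi-3\eta|}4\le\frac\pi4 .
\end{equation}
Taking the imaginary part proves Eq.~\eqref{eq:area}.

\section{Size of the neglected effects}\label{app:err}

The following are estimates for the region~\eqref{eq:box}. The bound~\eqref{eq:low} is weakest at the corner $M_N=2$ GeV, $U^2=10^{-8}$. At the opposite corner it exceeds $Y_B^{\rm obs}$ by a factor of about 50.

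\paragraph{Expansion in $F_2$.} The crossing fills a fraction $\frac\pi2\rho^2F_2^2V_h\tau_r$ of the $N_{R2}$ states, and scatterings fill a fraction $F_2^2\gamma_h\tau_{\rm sph}$. Both are at most of order $10^{-3}$.

\paragraph{The resonance.} For a typical mode, $x\simeq2.5$, the error in Eq.~\eqref{eq:area} is below $0.27/\kappa$. This is about $1\%$ at the weakest corner and $17\%$ at the opposite one. At the weakest corner $\Delta\tau/\tau_r\simeq0.04$, and $G$ changes little over this interval. The rate $\gamma_H$ alters ${\rm Im}\,\tilde u$ by about $0.02$ or less, and only for $\tau\lesssim0.7\tau_r$, which is a per cent effect on the integral. Off-shell $\Phi_H$ exchange with $b$ quarks and $\tau$ leptons increases $\eta$ by about $0.01$.

\paragraph{Thermal rates.} A constant $\gamma_h$ with the same average would raise the prefactor of Eq.~\eqref{eq:num} by $22\%$ and $\kappa$ by $8\%$. Corrections to $V_h$ enter only through $V_h^{-1/4}$. Doubling the washout rate between 160 GeV and $T_{\rm sph}$ would lower the bound at the weakest corner by about $13\%$. The ansatz for $R_{11}-\overline R_{11}$ is appropriate for the two slow terms of Eq.~\eqref{eq:Gnum}, because $N_{R1}$ relaxes at a rate of about $3$ in the same units.

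\paragraph{Helicity flips.} In the symmetric phase their rate is $0.043\,F_1^2M_N^2/T^2$~\cite{SHLR}, and it is larger during the crossover~\cite{ES}. Even with a coefficient of one below 160 GeV, their optical depth is about $0.3$ at the weakest corner, and it scales as $M_N^4U^2$. For $F_2\to0$ they conserve the Dirac lepton number of $\N$. They therefore do not erase the asymmetry in the electron flavour, but add a second sterile reservoir alongside $N_{R1}$. The splitting of the pair induced by loops is likewise suppressed by $M_N^2/T^2$ relative to the thermal terms~\cite{SHLR}.

\paragraph{Late decays.} The heavy neutrino decays well before nucleosynthesis, with width $\Gamma_N\approx6\,G_F^2M_N^5U^2/192\pi^3$ and yield $Y_N\lesssim0.011$. If $T_d$ is the temperature at which the Hubble rate equals $\Gamma_N$, the entropy increases by a fraction of about $1.25\,M_NY_N/T_d$. This is about $0.1$ at the weakest corner and at most $0.5$ in the region. It dilutes baryons and dark matter equally.

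\medskip
These effects limit the accuracy of Eq.~\eqref{eq:num} to some tens of per cent. They lie within the factor $1.8$ by which the lower bound exceeds the observed asymmetry.

\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B 67 (1977) 421; T.~Yanagida, Conf.\ Proc.\ C 7902131 (1979) 95; M.~Gell-Mann, P.~Ramond and R.~Slansky, Conf.\ Proc.\ C 790927 (1979) 315; R.~N.~Mohapatra and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ 44 (1980) 912.
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B 174 (1986) 45.
\bibitem{HK} J.~Hernandez-Garcia and S.~F.~King, arXiv:1903.01474.
\bibitem{CFK} M.~Chianese, B.~Fu and S.~F.~King, \emph{Dark Matter in the Type Ib Seesaw Model}, arXiv:2102.07780.
\bibitem{FK} B.~Fu and S.~F.~King, \emph{Leptogenesis in Type Ib seesaw models}, arXiv:2107.01486.
\bibitem{ARS} E.~K.~Akhmedov, V.~A.~Rubakov and A.~Yu.~Smirnov, hep-ph/9803255; T.~Asaka and M.~Shaposhnikov, hep-ph/0505013.
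\bibitem{KMRS} S.~F.~King, S.~K.~Manna, R.~Roshan and A.~Sil, \emph{Leptogenesis with a GeV-Scale Quasi-Dirac Neutrino}, arXiv:2610.20729.
\bibitem{Antusch} S.~Antusch et al., arXiv:1710.03744.
\bibitem{SHLR} S.~Sandner, P.~Hern\'andez, J.~L\'opez-Pav\'on and N.~Rius, \emph{Predicting the baryon asymmetry with degenerate right-handed neutrinos}, arXiv:2305.14427; see also arXiv:2207.01651.
\bibitem{Flood} I.~Flood et al., \emph{Hidden-Sector Neutrinos and Freeze-In Leptogenesis}, arXiv:2109.10908.
\bibitem{DV} M.~Dias Astros and S.~Vogl, \emph{Freeze-in leptogenesis with sterile neutrino self-interactions}, arXiv:2412.14044.
\bibitem{SY} B.~Shuve and I.~Yavin, arXiv:1401.2459.
\bibitem{Abada} A.~Abada et al., \emph{Low-scale leptogenesis with three heavy neutrinos}, arXiv:1810.12463.
\bibitem{LP} S.-P.~Li and A.~Pilaftsis, arXiv:2601.15921 and arXiv:2604.06493.
\bibitem{NR} D.~N\"otzold and G.~Raffelt, Nucl.\ Phys.\ B 307 (1988) 924.
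\bibitem{dG} A.~de Gouv\^ea, M.~Sen, W.~Tangarife and Y.~Zhang, arXiv:1910.04901.
\bibitem{SF} X.~Shi and G.~M.~Fuller, astro-ph/9810076.
\bibitem{Gavela} M.~B.~Gavela, T.~Hambye, D.~Hernandez and P.~Hernandez, arXiv:0906.1461.
\bibitem{NuFIT} I.~Esteban et al., arXiv:2007.14792.
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, arXiv:1404.3565.
\bibitem{GL} J.~Ghiglieri and M.~Laine, arXiv:1703.06087.
\bibitem{GGS} B.~Garbrecht, F.~Glowna and P.~Schwaller, arXiv:1303.5498.
\bibitem{AEI} T.~Asaka, S.~Eijima and H.~Ishida, arXiv:1112.5565.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{SHiP} SHiP Collaboration, arXiv:1811.00930; J.~Beacham et al., arXiv:1901.09966.
\bibitem{ES} S.~Eijima and M.~Shaposhnikov, arXiv:1703.06085; J.~Ghiglieri and M.~Laine, arXiv:1811.01971.
\end{thebibliography}

\end{document}
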